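\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mult}{\operatorname{mult}}

\title{Maximal diagonal splitting and Wahl's conjecture\\ for smooth Schubert varieties}
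\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauritzen and Thomsen proved that the square of a Kempf variety has a Frobenius splitting of maximal multiplicity on the diagonal. They deduced Wahl's conjecture for Kempf varieties and asked if it holds for all smooth Schubert varieties. We extend the existence of such a splitting to every smooth Schubert variety in $\SL_n/B$ whose permutation avoids $2413$. We also give a smooth Schubert variety in $\SL_{28}/B$ having no such splitting in any characteristic. Wahl's conjecture nevertheless holds for all smooth Schubert varieties: we prove it for all semisimple groups in characteristic zero, and for types $A$ and $C$ in every characteristic.
\end{abstract}

\section{Introduction}

In \cite{LMP}, Lakshmibai, Mehta and Parameswaran considered the following property of a smooth projective variety $X$ in characteristic $p>0$:
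\begin{enumerate}
\item[(M)] some Frobenius splitting of $X\times X$ is given by a section of $\omega_{X\times X}^{1-p}$ of multiplicity $(p-1)\dim X$ on the diagonal $\Delta$.
\end{enumerate}
No splitting has larger multiplicity. They conjectured (M) for the flag varieties $G/P$. Their motivation was Wahl's conjecture \cite{Wahl}, which asserts the surjectivity of the Gaussian map
\begin{equation}\label{Gauss}
H^0(X\times X,\cI_\Delta\otimes(\cL_1\boxtimes\cL_2))\rightarrow H^0(X,\Omega^1_X\otimes\cL_1\otimes\cL_2)
\end{equation}
for $X=G/P$ and all ample line bundles $\cL_1,\cL_2$.

Kumar \cite{Kumar} settled Wahl's conjecture in characteristic zero. After work on various Grassmannians \cite{MP,LRS,BL}, property (M) was established for $\SL_n/P$ by Lauritzen and Thomsen \cite{LT} and for the symplectic group by Thomsen \cite{Thomsen}. The main theorem of \cite{LT} also gives (M), and with it the surjectivity of \eqref{Gauss}, for Kempf varieties. These are the varieties of flags $F_\bullet$ defined by inclusions $F_i\subset E_j$, where $E_\bullet$ is a fixed flag. Whether \eqref{Gauss} is surjective for every smooth Schubert variety was left open in \cite{LT}, also in characteristic zero.

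In this paper we go beyond Kempf varieties. We prove (M) for all smooth Schubert varieties $X_w\subset \SL_n/B$ such that $w$ avoids $2413$ (Theorem \ref{main}). We then show that (M) fails for some smooth Schubert varieties in $\SL_n/B$, in every characteristic. Even the blow-up $\Bl_\Delta(X\times X)$ need not be Frobenius split (Theorem \ref{counter}). Outside type $A$ such a failure is easier to find: the Hirzebruch surface $\mathbb F_3$ is a Schubert variety for $G_2$, and its diagonal is not compatibly split by Payne's criterion \cite{Payne}.

Our splitting is assembled from three splittings of Lauritzen and Thomsen. The first new case is the threefold $X_{3142}=\{E_1\subset F_2\subset E_3\}$, with coordinates
$$
F_1=\langle e_1+u(e_2+xe_3)\rangle,\quad F_2=\langle e_1,e_2+xe_3\rangle,\quad F_3=F_2+\langle e_3+ve_4\rangle .
$$
Let primes denote coordinates on a second copy. The line parametrizing $F_2$ and the surfaces parametrizing $(F_1,F_2)$ and $(F_2,F_3)$ are isomorphic to Kempf varieties. Their squares are split by the $(p-1)$-th powers of
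$$
x(x'-x),\qquad u'(ux-u'x')(x'-x),\qquad x(x'-x)v(v'-v).
$$
The product of the last two divided by the first is $u'(ux-u'x')(x'-x)v(v'-v)$, and its $(p-1)$-th power gives (M) for $X_{3142}$.

In the last part (\S\ref{WahlSec}) we answer the question of Lauritzen and Thomsen. By Theorem \ref{counter} this cannot be done through (M). We show instead, for every semisimple group and in every characteristic, that Wahl's conjecture for $G/P$ implies the surjectivity of \eqref{Gauss} for each smooth Schubert variety in $G/P$. The proof is a vanishing theorem for the conormal bundle. It relies on the fibrations found by Richmond and Slofstra \cite{RS} and on the theorems of Donkin and Mathieu about good filtrations.

We do not determine exactly which smooth Schubert varieties satisfy (M), and we do not treat the Gaussian map of singular Schubert varieties.

\section{Preliminaries}

Varieties are irreducible and defined over an algebraically closed field $k$. Until \S\ref{WahlSec} the characteristic is $p>0$. We write $X^2$ for $X\times X$.

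\subsection{Splitting sections}

On a smooth variety $X$, a section $s$ of $\omega_X^{1-p}$ corresponds to a homomorphism $\partial(s):F_*\cO_X\rightarrow\cO_X$, where $F$ is the Frobenius morphism \cite[\S1.3]{BK}. For $X$ projective, $t_X(s)=\partial(s)(1)^p$ is a $k$-linear form in $s$, invariant under automorphisms of $X$. We call $s$ a \textit{splitting section} if $t_X(s)\neq0$. A unique scalar multiple of $s$ is then a Frobenius splitting.

For a non-zero section $s$ of a line bundle on $X^2$, let $\mult(s)$ be its order of vanishing at a general point of the diagonal. This number is additive on products. It does not change under pull-back by $f\times f$ when $f$ is smooth and surjective.

We use the following facts, see \cite[1.2.1, 1.3.11, 1.4.10]{BK} and \cite[2.3, 2.12, 2.14]{LT}.

\begin{Proposition}\label{facts}
Let $X$ be a smooth projective variety.
\begin{enumerate}[(i)]
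\item Intersections, unions and irreducible components of compatibly split closed subsets are compatibly split.
\item A splitting section $s$ is compatible with a reduced divisor $D$ if and only if $s$ vanishes on $(p-1)D$. If $s=\sigma^{p-1}$, then the divisor of $\sigma$ is reduced.
\item Let a splitting of $X^2$ have multiplicity $(p-1)\dim X$ on the diagonal and be compatible with $Y^2$, where $Y\subset X$ is smooth. Then the induced splitting of $Y^2$ has multiplicity $(p-1)\dim Y$ on the diagonal.
\item Property (M) passes to products, and to the target of a smooth surjective morphism with connected fibres.
\end{enumerate}
\end{Proposition}

\subsection{Direct images}

Let $O$ be smooth and affine, and let $\Phi$ be smooth and projective. A section $s$ of $\omega_{O\times\Phi}^{1-p}$ is an element of $H^0(O,\omega_O^{1-p})\otimes H^0(\Phi,\omega_\Phi^{1-p})$. Put $\overline s=(1\otimes t_\Phi)(s)$. Since $\partial$ is compatible with external products,
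\begin{equation}\label{push}
\partial(s)(f)=\partial(\overline s)(f)\qquad\text{for } f\in k[O].
\end{equation}
For the same reason $t_{\Phi\times\Phi'}=t_\Phi\otimes t_{\Phi'}$.

\section{Two-sided Kempf varieties}\label{twosided}

Let $\Fl_n=\SL_n/B$ be the variety of complete flags $F_\bullet$ in $k^n$, and put $E_j=\langle e_1,\dots,e_j\rangle$. For a permutation $w$, the Schubert variety $X_w$ is the closure of the $B$-orbit of the flag with $F_i=\langle e_{w(1)},\dots,e_{w(i)}\rangle$. It is smooth exactly when $w$ avoids $3412$ and $4231$ \cite{LS}.

\begin{Definition}
A non-empty subset $X\subset\Fl_n$ is a two-sided Kempf variety if, for some $m$, it is defined by conditions $E_j\subset F_i$ with $i\leq m$ and conditions $F_i\subset E_j$ with $i\geq m$.
\end{Definition}

Let $c$ be the largest $j$ in a condition of the first kind, and $b$ the smallest $j$ in a condition of the second kind. If there are no such conditions, put $c=0$, respectively $b=n$. Then $F_m/E_c$ is an arbitrary point of
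$$
\Gr=\Gr(m-c,E_b/E_c).
$$
Choosing $F_{m+1},F_{m+2},\dots$ in turn gives a tower of projective bundles $X^+\rightarrow\Gr$. Choosing $F_{m-1},F_{m-2},\dots$ gives another tower $X^-\rightarrow\Gr$. Thus
\begin{equation}\label{fibreprod}
X=X^-\times_{\Gr}X^+
\end{equation}
is a smooth Schubert variety.

\begin{Lemma}\label{pattern}
If $w$ avoids $3412$, $4231$ and $2413$, then $X_w$ is a product of two-sided Kempf varieties.
\end{Lemma}
\begin{proof}
Gasharov and Reiner \cite{GR} proved that $X_w$ is defined by inclusions when $w$ avoids $4231$, $35142$, $42513$ and $351624$. The last three patterns contain $2413$. Hence $X_w$ is given by $E_{g(i)}\subset F_i\subset E_{h(i)}$ for $0<i<n$, where
$$
h(i)=\max w[1,i],\qquad g(i)=\min w[i+1,n]-1 .
$$
If $h(i)=i$ for some $i$, then $X_w$ is a product and we use induction on $n$. So assume
\begin{equation}\label{indec}
\max w[1,i]>\min w[i+1,n]\qquad(0<i<n).
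\end{equation}
The condition $F_{r-1}\subset E_{h(r-1)}$ is redundant unless $w(r)$ is a left-to-right maximum. The condition $E_{g(s)}\subset F_s$ is redundant unless $w(s)$ is a right-to-left minimum. It suffices to show that $s<r$ for all such positions $r>1$ and $s<n$.

Otherwise choose them with $r\leq s$ and $s-r$ minimal. Then $w(r)=\max w[1,s]$ and $w(s)=\min w[r,n]$. By \eqref{indec}, both $\max w[1,r-1]$ and $\min w[s+1,n]$ are larger than $w(s)$ and smaller than $w(r)$. These four entries form a pattern $2413$ or $3412$, a contradiction.
\end{proof}

\begin{Example}
Of the $22$ smooth Schubert varieties in $\Fl_4$, there are $14$ Kempf varieties, and Lemma \ref{pattern} applies to $21$.
\end{Example}

The permutations avoiding $4231$ and $2413$ are the triangular elements, which Fourier introduced as a generalization of Kempf elements in the study of PBW degenerations \cite{Fourier,CFF}.

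\section{Matrix calculations}

For $(x_{ij}),(y_{ij})\in\GL_n$ and $1\leq b\leq n$, consider the $2b\times2b$ matrix
$$
M_b=\begin{pmatrix}
x_{b1}&0&\cdots&x_{bb}&0\\
\vdots&\vdots&&\vdots&\vdots\\
x_{11}&0&\cdots&x_{1b}&0\\
x_{11}&y_{11}&\cdots&x_{1b}&y_{1b}\\
\vdots&\vdots&&\vdots&\vdots\\
x_{b1}&y_{b1}&\cdots&x_{bb}&y_{bb}
\end{pmatrix}.
$$
For $0\leq i\leq 2b-1$, let $\delta^b_i$ be its minor on the last $i$ rows and the first $i$ columns, with $\delta_0^b=1$. Our starting point is the following result.

\begin{Theorem}[Lauritzen and Thomsen {\cite[Theorem 5.3]{LT}}]\label{LTthm}
The product $\sigma_n=(\delta^n_1\cdots\delta^n_{2n-1})^{p-1}$ is a splitting section on $\Fl_n^2$ with $\mult(\sigma_n)=(p-1)\dim\Fl_n$. It is compatible with $K^2$ for every Kempf variety $K$.
\end{Theorem}

We need to know some factors of the splitting induced on $K^2$. Put
$$
Z(b,i)=\{(F_\bullet,F'_\bullet)\in\Fl_n^2\mid F_{\lceil i/2\rceil}\subset E_b,\ F'_{\lfloor i/2\rfloor}\subset E_b\}.
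$$
Its preimage in $\GL_n^2$ is an open subset of a linear space: the last $n-b$ rows of $M_n$ vanish in the first $i$ columns. On this preimage $\delta_i^b$ is non-zero and semi-invariant under $B\times B$. Let $D(b,i)\subset Z(b,i)$ be its zero set.

\begin{Lemma}\label{ZD}
For $0\leq i\leq 2b-1$, both $Z(b,i)$ and $D(b,i)$ are compatibly split under $\sigma_n$.
\end{Lemma}
\begin{proof}
For $b=n$ this is Proposition \ref{facts}(ii). We use descending induction on $b$ and, for fixed $b<n$, ascending induction on $i$, starting from $Z(b,0)=\Fl_n^2$. Suppose that $Z(b,i)$ is compatibly split.

On $Z(b,i)$ the matrix defining $\delta^n_{i+n-b}$ is block triangular, so $\delta^n_{i+n-b}=\delta^b_i\varepsilon$. Here $\varepsilon$ is the minor of $M_n$ on the last $n-b$ rows and the columns $i+1,\dots,i+n-b$. Its entries are independent variables, so $\varepsilon\neq0$. Hence $D(b,i)$ is a union of components of $Z(b,i)\cap D(n,i+n-b)$ and is compatibly split.

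Let $i+1\leq 2b-1$. On the irreducible variety $Z(b,i)\cap Z(b+1,i+1)$ we have $\delta^{b+1}_{i+1}=\delta^b_i z\neq0$, where $z$ is the entry of $M_{b+1}$ in the last row and column $i+1$. The zero set of $z$ there is $Z(b,i+1)$. So $Z(b,i+1)$ is a component of $Z(b,i)\cap D(b+1,i+1)$ and is compatibly split.
\end{proof}

\begin{Proposition}\label{factor}
Let $0<a<b\leq n$. Let $K\subset\Fl_n$ be a Kempf variety defined by $F_a\subset E_b$ and conditions $F_i\subset E_j$ with $i\geq a$ and $j\geq b$. Identify $\Fl_b$ with $\{F_i=E_i\text{ for }i\geq b\}\subset K$. The splitting of $K^2$ induced by $\sigma_n$ has the following properties.
\begin{enumerate}[(i)]
\item It induces a scalar multiple of $\sigma_b$ on $\Fl_b^2$.
\item Its section is divisible by $(\delta^b_1\cdots\delta^b_{2a})^{p-1}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The variety $\Fl_b^2$ is compatibly split and lies in every $Z(b,i)$. By Lemma \ref{ZD}, its induced splitting is compatible with the divisor of $\delta_1^b\cdots\delta^b_{2b-1}$. This divisor is reduced by Theorem \ref{LTthm} for $\Fl_b$. The induced section is therefore divisible by $\sigma_b$, which proves (i).

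Similarly $K^2\subset Z(b,i)$ for $i\leq 2a$, so (ii) follows once the divisor of $\delta^b_1\cdots\delta^b_{2a}$ on $K^2$ is known to be reduced. It is pulled back from the square of the variety of partial flags $F_1\subset\cdots\subset F_a\subset E_b$. Both $K$ and $\Fl_b$ map smoothly onto this variety, and the pull-back to $\Fl_b^2$ is reduced.
\end{proof}

\begin{Lemma}\label{dual}
Let $\perp$ refer to the standard bilinear form on $k^b$. The involution $(F_\bullet,F'_\bullet)\mapsto(F_\bullet'^{\perp},F_\bullet^\perp)$ of $\Fl_b^2$ interchanges $\delta^b_i$ and $\delta^b_{2b-i}$ up to scalars, for $0<i<2b$.
\end{Lemma}
\begin{proof}
The divisors are reduced, so it is enough to compare zero sets. Let $C_i\subset k^b\oplus k^b$ be the common kernel of the first $i$ of the linear forms
$$
u_b+v_b,\ \dots,\ u_1+v_1,\ u_1,\ \dots,\ u_b .
$$
Then $\delta_i^b$ vanishes exactly when $F_{\lceil i/2\rceil}\oplus F'_{\lfloor i/2\rfloor}$ and $C_i$ are not complementary. For the symplectic form $u\cdot v'-v\cdot u'$, the orthogonal spaces of these two are $(F'_{\lfloor i/2\rfloor})^\perp\oplus(F_{\lceil i/2\rceil})^\perp$ and $C_{2b-i}$. Two subspaces are complementary if and only if their orthogonal spaces are.
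\end{proof}

\section{The diagonal splitting of a two-sided Kempf variety}

We now carry out in general the construction shown for $X_{3142}$ in the introduction.

\begin{Theorem}\label{main}
Let $X_w\subset\SL_n/B$ be a smooth Schubert variety such that $w$ avoids $2413$. Then $X_w\times X_w$ has a Frobenius splitting of maximal multiplicity on the diagonal. The same holds for any Schubert variety in $\SL_n/P$ whose preimage in $\SL_n/B$ is such an $X_w$.
\end{Theorem}
\begin{proof}
By Lemma \ref{pattern} and Proposition \ref{facts}(iv), it suffices to treat a two-sided Kempf variety $X$. In the notation of \eqref{fibreprod}, put $a=m-c$ and $r=b-c$, and identify $E_b/E_c$ with $k^r$. If $a=0$ or $a=r$, then $X=X^-\times X^+$ and both factors are isomorphic to Kempf varieties. So let $0<a<r$.

Let $Y^-$ and $Y^+$ be the complete flag bundles of the tautological subbundle and quotient bundle on $\Gr$. Then $Y^-\times_{\Gr}Y^+=\Fl_r$, and $\sigma_r=\alpha\gamma\beta$ with
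$$
\alpha=(\delta^r_1\cdots\delta^r_{2a-1})^{p-1},\qquad \gamma=(\delta^r_{2a})^{p-1},\qquad\beta=(\delta^r_{2a+1}\cdots\delta^r_{2r-1})^{p-1}.
$$
These sections come from $(Y^-)^2$, $\Gr^2$ and $(Y^+)^2$ respectively. Restriction to the fibres shows that $\alpha$ and $\beta$ are sections of the $(1-p)$-th powers of the relative canonical bundles over $\Gr^2$, twisted by line bundles $\cM^-$ and $\cM^+$ from $\Gr^2$. Rescale $\gamma$ so that $\sigma^0=\alpha\gamma\beta$ is a Frobenius splitting.

The variety $K^+=Y^-\times_{\Gr}X^+$ is a Kempf variety of flags in $k^n/E_c$. Proposition \ref{factor} applies to it with the parameters $(a,r)$, so $(K^+)^2$ has a splitting
$$
\sigma^+=\alpha\gamma\beta^+ .
$$
Here $\beta^+$ is a section of the pull-back of $\omega^{1-p}_{(X^+)^2/\Gr^2}\otimes\cM^+$. It therefore comes from $(X^+)^2$.

The variety $K^-=X^-\times_{\Gr}Y^+$ consists of flags in $E_b$. Taking annihilators turns it into a Kempf variety of flags in $E_b^*$. Proposition \ref{factor} applies with the parameters $(r-a,r)$, using the dual basis of $(E_b/E_c)^*\subset E_b^*$. We transport the splitting to $(K^-)^2$ and interchange the two factors. By Lemma \ref{dual} the result is
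$$
\sigma^-=\alpha^-\gamma\beta,
$$
where $\alpha^-$ is a section of $\omega^{1-p}_{(X^-)^2/\Gr^2}\otimes\cM^-$ on $(X^-)^2$.

It follows that $\sigma=\alpha^-\gamma\beta^+$ is a section of $\omega^{1-p}_{X^2}$. By Proposition \ref{facts}(iii),
\begin{align*}
\mult(\sigma)&=\mult(\sigma^-)+\mult(\sigma^+)-\mult(\sigma^0)\\
&=(p-1)(\dim K^-+\dim K^+-\dim\Fl_r)=(p-1)\dim X .
\end{align*}

It remains to see that $\sigma$ is a splitting. By Proposition \ref{factor}(i) and Lemma \ref{dual}, each of $\sigma^\pm$ induces $\sigma^0$ on a copy of $\Fl_r^2$ embedded over $\Gr^2$. Hence $\sigma^-$, $\sigma^0$ and $\sigma^+$ have the same direct image on $\Gr^2$. Choose a non-empty affine open $O\subset\Gr^2$ over which the four fibrations and the line bundles $\cM^\pm$, $\omega_{\Gr^2}$ are trivial. By \eqref{push},
$$
\overline{\alpha^-}\,\gamma\,\overline\beta=\overline\alpha\,\gamma\,\overline\beta=\overline\alpha\,\gamma\,\overline{\beta^+}\neq0
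$$
in the domain $k[O]$. Thus $\overline{\alpha^-}=\overline\alpha$ and $\overline{\beta^+}=\overline\beta$. So $\overline\sigma=\overline{\sigma^0}$, and \eqref{push} gives $\partial(\sigma)(1)=1$.
\end{proof}

By \cite[2.4, 2.13]{LT} we obtain the following.

\begin{Corollary}
For $X$ as in Theorem \ref{main}, the blow-up $\Bl_\Delta(X\times X)$ is Frobenius split compatibly with the exceptional divisor, and the tangent bundle of $X$ is Frobenius split.
\end{Corollary}

\section{Smooth Schubert varieties without a maximal splitting}

The obstruction comes from the next lemma. It is an elementary relative of the theorem of Faltings and W\"ustholz on tensor products of filtrations \cite{FW}.

\begin{Lemma}\label{conics}
Let $f$ be a non-zero section of $\cO(d,d)^{\boxtimes R}$ on $(\PP^1\times\PP^1)^R$. Suppose that $f$ has multiplicity at least $\nu$ along $\Gamma^R$ whenever $\Gamma$ is the graph of an automorphism of $\PP^1$. Then $3\nu\leq dR$.
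\end{Lemma}
\begin{proof}
We may assume $\nu>0$. The graphs are the smooth hyperplane sections of the quadric $\PP^1\times\PP^1\subset\PP^3$. Choose three of them without a common point, with equations $\ell_1,\ell_2,\ell_3$. The homogeneous coordinate ring $\Lambda$ of the quadric is a graded free module over $k[\ell_1,\ell_2,\ell_3]$. So $\Lambda^{\otimes R}$ is a graded free module over the polynomial ring in the $3R$ copies $\ell_{ij}$ of these forms.

The ideal $I_i=(\ell_{i1},\dots,\ell_{iR})\subset\Lambda^{\otimes R}$ is prime and generated by a regular sequence. Its powers are therefore primary, and the hypothesis gives $f\in I_i^\nu$ for $i=1,2,3$. Expand $f$ in a homogeneous basis. Every monomial in every coefficient has degree at least $\nu$ in each of three disjoint sets of variables. Since $f$ has total degree $dR$, the lemma follows.
\end{proof}

For $N\geq1$ put
$$
X(N)=\{F_\bullet\in\Fl_{4N}\mid E_{4j-4}\subset F_{4j-2}\subset E_{4j}\text{ for }1\leq j\leq N\}.
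$$
Let $U_j=\langle e_{4j-3},\dots,e_{4j}\rangle$. Write $F_{4j-2}=E_{4j-4}\oplus S_j$ with $S_j\in\Gr(2,U_j)$, and let $Q_j=U_j/S_j$. Then $X(N)$ is a bundle over $\prod_j\Gr(2,U_j)$ with fibres
$$
\PP(S_1)\times\prod_{j=1}^{N-1}\Fl(Q_j\oplus S_{j+1})\times\PP(Q_N).
$$
So it is a smooth Schubert variety of dimension $10N-4$.

\begin{Theorem}\label{counter}
Every splitting section on $X(N)^2$ has multiplicity at most $\frac{28}{3}(p-1)N$ on the diagonal. In particular, in every characteristic, $X(N)$ fails (M) for $N\geq7$, and $\Bl_\Delta(X(N)^2)$ is not Frobenius split for $N\geq8$.
\end{Theorem}
\begin{proof}
Put $X=X(N)$ and $q=p-1$. Let $s$ be a splitting section with $\mult(s)\geq\mu$. Let $\tau(t)$ be multiplication by $t^j$ on $U_j$, acting diagonally on $X^2$. The component of $s$ of weight zero is again a splitting section of multiplicity at least $\mu$. So we assume that $s$ is $\tau$-invariant.

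\medskip\noindent\textit{Step 1: a degree bound.}
Choose any decompositions $U_j=H_j\oplus C_j$ into planes. Consider the chart where $S_j$ is the graph of $A_j\in\Hom(H_j,C_j)$. The natural isomorphisms $S_j\cong H_j$ and $Q_j\cong C_j$ identify this chart with $\prod_j\Hom(H_j,C_j)\times\Phi$, where
$$
\Phi=\PP(H_1)\times\prod_{j=1}^{N-1}\Fl(C_j\oplus H_{j+1})\times\PP(C_N).
$$
On the square of the chart, $s$ is a polynomial $s(A,A')$ with values in $H^0(\Phi^2,\omega^{-q})$. Since $\tau$ fixes $A$ and $A'$, these values are $\tau$-invariant.

Let $y$ denote the matrices $A_j$ for odd $j$ and $A'_j$ for even $j$. Let $z$ denote the remaining matrices. We claim that
\begin{equation}\label{degree}
\deg_y s\leq 8qN .
\end{equation}
Fix general $y,z$ and consider the curve $(ty,z)$. Near $t=\infty$ it lies in the chart obtained by exchanging $H_j$ and $C_j$ for each of the $N$ moving matrices. This exchange replaces a matrix $A_j$ by $A_j^{-1}$, with Jacobian $\pm\det(A_j)^{-4}$. It changes the trivializations of $S_j$ and $Q_j$ by $A_j$ and $-A_j^{-1}$.

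On each factor of $X^2$, exactly one of any two consecutive matrices moves. So the change of trivialization of $Q_j\oplus S_{j+1}$ is a constant isomorphism composed with $\operatorname{diag}(t^{-1},1)$ or $\operatorname{diag}(1,t)$. Both act on flags as $\tau(t)$ does. On $\PP(S_1)$ and $\PP(Q_N)$ the change is constant. By $\tau$-invariance, the expression for $s$ in the new chart is $t^{-8qN}s(ty,z)$, up to a constant isomorphism. It is regular at $t=\infty$, which proves \eqref{degree}.

The diagonal of $X^2$ is given in our chart by $\{y=z\}\times\Delta_\Phi$. Expand $s=\sum_\kappa(y-z)^\kappa s_\kappa(z)$. Each $s_\kappa(z)$ has multiplicity at least $\mu-|\kappa|$ along $\Delta_\Phi$, and only $|\kappa|\leq 8qN$ occurs. Hence, for all $A$ and $A'$,
\begin{equation}\label{forced}
s(A,A')\text{ has multiplicity at least }\mu-8qN\text{ along }\Delta_\Phi .
\end{equation}

\medskip\noindent\textit{Step 2: varying the chart.}
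Forgetting the subspaces of odd dimension is a smooth morphism on $X^2$ with fibres $(\PP^1\times\PP^1)^{2N}$. Fix a general fibre. The restriction $f$ of $s$ to it is a non-zero section of $\cO(2q,2q)^{\boxtimes 2N}$.

For this fibre $U_j=S_j\oplus S'_j$, which identifies $Q_j=S'_j$ and $Q'_j=S_j$. For $j<N$, the planes $F_{4j}/F_{4j-2}$ and $F'_{4j}/F'_{4j-2}$ are graphs of isomorphisms
$$
\varphi_j:Q_j\rightarrow S_{j+1},\qquad\varphi'_j:Q'_j\rightarrow S'_{j+1}.
$$
Take any isomorphism $g_1:S_1\rightarrow S'_1$, and define $g_j:S_j\rightarrow S'_j$ and $C_j$ by
$$
g_{j+1}=-\varphi'_j\,g_j^{-1}\varphi_j^{-1},\qquad C_j=\{v-g_jv\mid v\in S_j\}.
$$
The plane $C_j$ is complementary to both $S_j$ and $S'_j$. Apply Step 1 to these $C_j$ and any complements $H_j$. The chart identifies $S_j$ with $S'_j$ by $g_j$, and $Q_j$ with $Q'_j$ by $-g_j^{-1}$. By the recursion, it identifies the graph of $\varphi_j$ with that of $\varphi'_j$.

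Thus $\Delta_\Phi$ meets our fibre in a product of $2N$ graphs, one in each $\PP^1\times\PP^1$. Each is the graph of $g_1$ or $g_1^{-1}$, composed on both sides with isomorphisms independent of $g_1$. So we can identify each $\PP^1\times\PP^1$ with $\PP(S_1)\times\PP(S_1')$, independently of $g_1$ and interchanging its two factors if needed, in such a way that the intersection is $\Gamma^{2N}$ with $\Gamma$ the graph of $g_1$.

By \eqref{forced}, $f$ has multiplicity at least $\mu-8qN$ along every such $\Gamma^{2N}$. Lemma \ref{conics} gives $3(\mu-8qN)\leq4qN$, which is the stated bound.

Property (M) requires $\mu=q(10N-4)$, and this forces $N\leq6$. The exceptional divisor of the blow-up has discrepancy $\dim X-1$. A splitting of the blow-up therefore gives a splitting section with $\mu\geq q(10N-5)$, and this forces $N\leq7$.
\end{proof}

\section{Wahl's conjecture for smooth Schubert varieties}\label{WahlSec}

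From now on $k$ has arbitrary characteristic. Parabolic subgroups are reduced.

\begin{Theorem}\label{restr}
Let $G$ be semisimple and let $X\subset G/P$ be a smooth Schubert variety.
\begin{enumerate}[(i)]
\item For ample line bundles $\cL_1,\cL_2$ on $G/P$, the restriction map
$$
H^0(G/P,\Omega^1_{G/P}\otimes\cL_1\otimes\cL_2)\rightarrow H^0(X,\Omega^1_X\otimes\cL_1\otimes\cL_2)
$$
is surjective.
\item Let $G=\SL_n$ and $j\geq1$. For an ample line bundle $\cL$ and a globally generated line bundle $\cM$ on $G/P$, the restriction map
$$
H^0(G/P,S^j\Omega^1_{G/P}\otimes\cL^{2j}\otimes\cM)\rightarrow H^0(X,S^j\Omega^1_X\otimes\cL^{2j}\otimes\cM)
$$
is surjective.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{WahlCor}
Let $X\subset G/P$ be a smooth Schubert variety. If Wahl's conjecture holds for $G/P$, then \eqref{Gauss} is surjective for all ample line bundles $\cL_1,\cL_2$ on $X$. This is the case for every $G$ in characteristic zero, and for $G$ of type $A$ or $C$ in every characteristic.

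In type $A$, the higher Gaussian maps
$$
H^0\big(X^2,\cI_\Delta^j\otimes((\cL^j\otimes\cM_1)\boxtimes(\cL^j\otimes\cM_2))\big)\rightarrow H^0(X,S^j\Omega^1_X\otimes\cL^{2j}\otimes\cM_1\otimes\cM_2)
$$
are also surjective, for $\cL$ ample and $\cM_1,\cM_2$ globally generated line bundles on $X$.
\end{Corollary}
\begin{proof}
Since $X$ is smooth and paved by affine cells, a line bundle on $X$ is determined by its degrees on the Schubert curves. Hence ample, respectively globally generated, line bundles extend to line bundles of the same kind on $G/P$. Gaussian maps commute with restriction. By Theorem \ref{restr}, their surjectivity passes from $G/P$ to $X$.

The cases listed for $G/P$ are proved in \cite{Kumar,LT,Thomsen}. For the higher maps on $\SL_n/P$, the required vanishing of $H^1$ is \cite[Proposition 6.9]{LT}. It extends to characteristic zero by semicontinuity.
\end{proof}

The remaining subsections prove Theorem \ref{restr}.

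\subsection{Homogeneous bundles}

For the induction we let $G$ be connected reductive with simply connected derived group. Let $\Pi$ be the set of simple roots. As in \cite{Jantzen}, the roots of $B$ are now the negative ones. For $I\subset\Pi$, let $P_I$ be the standard parabolic subgroup and $G_I$ its Levi factor. A finite dimensional $P_I$-module $M$ gives a vector bundle $\cL(M)$ on $G/P_I$. Let $\nabla_I(\mu)$ be the dual Weyl module of $G_I$ with highest weight $\mu$, and put $\nabla=\nabla_\Pi$.

A $G_I$-module is \textit{good} if it has a filtration with quotients of the form $\nabla_I(\mu)$. In characteristic zero all modules are good. Good modules are closed under extensions, direct summands, and quotients by good submodules \cite[II.4.16, II.4.17]{Jantzen}. By the theorems of Donkin and Mathieu they are also closed under tensor products and under restriction to Levi subgroups \cite[\S4.2]{BK}. We use three sources of good modules.
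\begin{enumerate}
\item[(G1)] A $G_I$-module is good if its weights take only the values $0,\pm1$ on all coroots of $G_I$. Indeed, the highest weight $\mu$ of a composition factor is then minimal among the dominant weights, so $\nabla_I(\mu)$ is simple.
\item[(G2)] Let $\mathfrak g$ be the Lie algebra of the derived group. Every $G_I$-direct summand of $\mathfrak g^*$ is good. Indeed, for a simply connected simple group, the Chevalley lattice is generated by a highest root vector over Kostant's $\mathbb Z$-form. So $\mathfrak g$ is a sum of Weyl modules.
\item[(G3)] In type $A$, the symmetric powers of a direct sum of modules $V_r\otimes V_s^*$ are good. Here $V_r$ and $V_s$ are the natural modules of two different blocks of $G_I$. This follows from the Cauchy filtration \cite{DEP}.
\end{enumerate}

The next lemma is a standard application of splitting along a divisor.

\begin{Lemma}\label{minusone}
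Let $Y\subset G/B$ be a Schubert variety. If $\mu+\rho$ is dominant, then $H^i(Y,\cL(\mu))=0$ for $i>0$.
\end{Lemma}
\begin{proof}
We may take $G$ semisimple and compute on a Bott--Samelson resolution $Z$ of $Y$ \cite[3.3.4]{BK}. By semicontinuity we may assume that the characteristic is $p>0$. By \cite[2.2.2, 2.2.3]{BK}, $Z$ is split by the $(p-1)$-th power of an anticanonical section with divisor $\partial Z+R$. Here $\partial Z$ is the boundary, $R$ is effective and $\cO(R)=\cL(\rho)$.

The complement of $\partial Z$ is a $B$-orbit, so $\partial Z$ supports an effective ample divisor $A$. After passing to a multiple, $\cL(-\rho)(A)$ is ample. Choose a power $q$ of $p$ with $A\leq(q-1)\partial Z$. The iterated splitting vanishes on $(q-1)R+A$. It therefore embeds $H^i(Z,\cL(\mu))$ in
$$
H^i\big(Z,\cL(q(\mu+\rho))\otimes\cL(-\rho)(A)\big).
$$
This group vanishes for $i>0$, as the line bundle is ample and $Z$ is split.
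\end{proof}

For a $P_I$-module $M$, let $e(M)$ be the minimum of $\langle\mu,\alpha^\vee\rangle$ over the weights $\mu$ of $M$ and the roots $\alpha\in\Pi\setminus I$.

\begin{Lemma}\label{homog}
Let $Y\subset G/P_I$ be a Schubert variety and $M$ a $P_I$-module which is good for $G_I$.
\begin{enumerate}[(i)]
\item If $e(M)\geq-1$, then $H^i(Y,\cL(M))=0$ for $i>0$.
\item If $e(M)\geq0$, then $H^i(G/P_I,\cI_Y\otimes\cL(M))=0$ for $i>0$. Moreover, $H^0(Y,\cL(M))$ is good for $G_D$ whenever $P_D$ stabilizes $Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Grade $M$ by a central cocharacter of $G_I$ which is positive on $\Pi\setminus I$. This gives a $P_I$-filtration whose quotients are $G_I$-summands of $M$ with trivial action of the unipotent radical. So we may assume $M=\nabla_I(\mu)$. Then $\mu+\rho$ is dominant in (i), and $\mu$ is dominant in (ii).

The cohomology groups in question are those of $\cL(\mu)$ for the preimage $\widetilde Y\subset G/B$. So (i) is Lemma \ref{minusone}, and the vanishing in (ii) is \cite[3.1.1]{BK}. In positive characteristic $\widetilde Y$ has a $B$-canonical splitting \cite[4.1.15]{BK}, which is also canonical for $B\cap G_D$. Mathieu's theorem \cite[4.2.13]{BK} says that the sections of any linearized line bundle then form a good $G_D$-module.
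\end{proof}

\subsection{Fibrations of smooth Schubert varieties}\label{fibr}

The \textit{support} of a Schubert variety is the set of simple roots occurring in a reduced word for its minimal coset representative. We use the following results of Richmond and Slofstra, valid in any characteristic \cite[Theorems 3.3, 3.6, 3.8 and Proposition 4.2]{RS}.

\begin{Theorem}[Richmond and Slofstra]\label{RSthm}
Let $X\subset G/P_H$ be a smooth Schubert variety of positive dimension. There is $\alpha\in\Pi\setminus H$ such that, with $J=\Pi\setminus\{\alpha\}$, the following holds.
\begin{enumerate}[(i)]
\item The projection $\pi$ of $X$ onto its image $Y\subset G/P_J$ is locally trivial. Both $Y$ and the fibre $X'\subset P_J/P_H$ are smooth Schubert varieties.
\item The support $K$ of $Y$ contains $\alpha$, and $X'$ is stable under $P_{K\cap J}$.
\item Either $Y=P_K/P_{K\cap J}$, or $(K,\alpha)$ is one of
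$$
(C_n,\alpha_1),\quad(B_n,\alpha_n),\quad(F_4,\alpha_4),\quad(G_2,\text{short}),\quad(C_n,\alpha_r)\ (1<r<n),\quad(F_4,\alpha_3).
$$
For each of these pairs except the first, there is exactly one smooth $Y\neq P_K/P_{K\cap J}$ with support $K$.
\end{enumerate}
\end{Theorem}

We call $Y$ \textit{exceptional} if $Y\neq P_K/P_{K\cap J}$, and refer to the pair in (iii) as its type.

Suppose that $P_D$ stabilizes $X$, and hence $Y$. Let $v$ be the Weyl group element of $Y$. Then $v\omega_\alpha=\omega_\alpha-\sum_{\beta\in K}c_\beta\beta$ with all $c_\beta>0$. A simple root $\gamma\notin K$ adjacent to $K$ has $\langle v\omega_\alpha,\gamma^\vee\rangle>0$, so $\gamma\notin D$. Thus replacing $K$ by $K\cup D$ does not change $P_K/P_{K\cap J}$. It also preserves (ii), since $P_{D\cap J}$ stabilizes $X'$.

We make this replacement and put
$$
I=K\setminus\{\alpha\},\qquad Q=G_K\cap P_J,\qquad Z=G_K/Q .
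$$
Then $X$ is the preimage of $Y\subset Z$ in the smooth variety $\widehat X=G_K\times^QX'\subset G/P_H$. Indeed, this preimage contains $X$ and is irreducible of the same dimension. For a $Q$-module $M$, the number $e(M)$ refers to the single root $\alpha$. We write $N^*$ for conormal bundles.

\begin{Lemma}\label{exceptional}
If $Y$ is exceptional, there is an exact sequence on $Y$
$$
0\rightarrow R_1\otimes\cL(M_1)\rightarrow R_0\otimes\cL(M_0)\rightarrow N^*_{Y/Z}\rightarrow0 .
$$
Here $R_0,R_1$ are vector spaces, and $M_0,M_1$ are $Q$-modules which are good for $G_I$ and satisfy $e(M_i)\geq-3$. In types $B$ and $C$, the sequence is $G_D$-equivariant, the $R_i$ are good $G_D$-modules, and $e(M_i)\geq-2$.
\end{Lemma}
\begin{proof}
We work in the group $G_K$.

Consider the first four types. Put $\omega=\omega_\alpha$ and embed $Z\subset\PP(V)$ with $V^*=\nabla(\omega)$. We claim that $Y$ is a linear subspace $\PP(V_0)$. For $(C_n,\alpha_1)$ this holds because $Z=\PP^{2n-1}$. In the other three cases, multiply the simple reflections in order along the diagram, ending with $s_\alpha$. The resulting Schubert variety has full support, and it has degree one by Chevalley's formula. So it is linear, and it equals $Y$ by uniqueness. We obtain
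$$
0\rightarrow N^*_{Z/\PP(V)}|_Y\rightarrow V_0^\perp\otimes\cL(-\omega)\rightarrow N^*_{Y/Z}\rightarrow0 .
$$
Write $N^*_{Z/\PP(V)}=\cL(M_1)$. The weights of $M_1$ have the form $\gamma-\omega$, with $\gamma$ a weight of $V^*$.

In types $B$ and $C$ the weight $\omega$ is minuscule. So $e(M_1)\geq-2$, and (G1) applies to $M_1$ and $V_0^\perp$. In type $G_2$, the variety $Z$ is a quadric in $\PP^6$, and $M_1$ is the character $-2\omega$. In type $F_4$, each $\gamma$ is zero or a short root, so $e(M_1)\geq-3$. If $\gamma$ is a short root of $G_I$, then it is orthogonal to the short root $\omega$, and $\gamma-\omega$ is a root. This weight has multiplicity one and already occurs in the cotangent space of $Z$, so it does not occur in $M_1$. Hence (G1) applies to $M_1$.

Now consider $(C_n,\alpha_r)$ and $(F_4,\alpha_3)$. Let $Z'=G_K/Q'\subset\PP(V)$ be the variety treated above for $(C_n,\alpha_1)$, respectively $(F_4,\alpha_4)$. It contains a $Q$-stable linear subspace $\PP(V_0)$. In type $C$, take for $V_0$ the orthogonal space of the $Q$-stable isotropic $r$-plane. In type $F_4$, take the $\PP^4$ found above. Its $V_0$ is the sum of the five weight spaces of $V$ whose weights have $\alpha_3$-coefficient at most $-2$.

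The incidence variety $\mathcal Z=G_K\times^Q\PP(V_0)\subset Z\times Z'$ is smooth, irreducible and locally trivial over $Z'$. Its fibre over the base point is a smooth Schubert variety in $Z$ with stabilizer $Q'$. This fibre has codimension $r$ in type $C$ and dimension $9$ in type $F_4$. Schubert varieties of smaller support have codimension greater than $r$, respectively dimension at most $7$. So the fibre is $Y$.

Restrict the conormal sequence of $\mathcal Z\subset Z\times Z'\subset Z\times\PP(V)$ to this fibre. We get
$$
0\rightarrow R_1\otimes\cO_Y\rightarrow R_0\otimes\cL(V_0^\perp)\rightarrow N^*_{Y/Z}\rightarrow0,
$$
where $R_0$ is a character of $Q'$ and $R_1$ is the conormal space of $Z'$ in $\PP(V)$. In type $C$, we have $R_1=0$ and $V$ is minuscule. In type $F_4$, the module $V_0^\perp$ is a $G_I$-direct summand of $\nabla(\omega_4)$, and $e(V_0^\perp)\geq-2$. This proves the lemma.
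\end{proof}

\subsection{Proof of Theorem \ref{restr}}

The theorem follows from two vanishing results.

\begin{Proposition}\label{conormal}
Let $X\subset G/P_H$ be a smooth Schubert variety with conormal bundle $N^*$. Assume that $(a,b)=(1,0)$, or that all components of $\Pi$ have type $A$ and $a,b\geq0$. Let $\nu$ be a character of $P_H$ with $\langle\nu,\gamma^\vee\rangle\geq2(a+b)$ for $\gamma\in\Pi\setminus H$, and put
$$
\cE=S^aN^*\otimes S^b\Omega^1_X\otimes\cL(\nu).
$$
\begin{enumerate}[(i)]
\item If $\Pi$ has no component of type $F_4$ or $G_2$, then $H^i(X,\cE)=0$ for $i>0$. Moreover, $H^0(X,\cE)$ is good for $G_D$ whenever $P_D$ stabilizes $X$.
\item If $\Pi$ has type $F_4$ or $G_2$, then $H^i(X,\cE)=0$ for $i>0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
If $X$ is a point, use (G2) and (G3). Otherwise use the notation of \S\ref{fibr} and induction on $|\Pi|$. In both (i) and (ii), part (i) applies to $X'$ and the group $G_J$.

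We first note a bound on weights. Let $\cE'=S^{a'}N^*_{X'}\otimes S^{b'}\Omega^1_{X'}\otimes\cL(\nu)$, where the conormal bundle is taken in $P_J/P_H$. Filter $H^0(X',\cE')$ by the order of vanishing at the base point. This shows that each of its weights is $\nu$ minus a sum of roots in $J$. These roots are non-positive on $\alpha^\vee$, so
\begin{equation}\label{weights}
e(H^0(X',\cE'))\geq\langle\nu,\alpha^\vee\rangle\geq2(a+b).
\end{equation}

Let $M$ be the conormal space of $Z$ in $G/P_J$ at the base point. Its weights are the negative roots which belong to neither $G_J$ nor $G_K$. It is a $G_I$-direct summand of $\mathfrak g^*$, hence good. We have $e(M)\geq-2$, except in type $G_2$, where $e(M)\geq-3$.

Let $(a,b)=(1,0)$. The inclusions $X\subset\widehat X\subset G_K\times^Q(P_J/P_H)\subset G/P_H$ give a $G_D$-equivariant filtration of $N^*$ with quotients
$$
\pi^*\cL(M),\qquad(G_K\times^QN^*_{X'})|_X,\qquad\pi^*N^*_{Y/Z}.
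$$
Put $W=H^0(X',\cL(\nu))$ and $W'=H^0(X',N^*_{X'}\otimes\cL(\nu))$. By Lemma \ref{homog} and induction, both are good for $G_I$, and the corresponding higher cohomology groups vanish. After tensoring with $\cL(\nu)$, the three quotients therefore have no higher direct images under $\pi$. Their direct images on $Y$ are
$$
\cL(M\otimes W),\qquad\cL(W'),\qquad N^*_{Y/Z}\otimes\cL(W).
$$
The last is zero unless $Y$ is exceptional. In that case, by Lemma \ref{exceptional}, it is the cokernel of an injection $R_1\otimes\cL(M_1\otimes W)\rightarrow R_0\otimes\cL(M_0\otimes W)$.

The $Q$-modules $M\otimes W$, $W'$ and $M_i\otimes W$ are good for $G_I$. By \eqref{weights}, they satisfy $e\geq0$ in case (i) and $e\geq-1$ in case (ii). Lemma \ref{homog}, applied to $Y\subset G_K/Q$, gives the vanishing. In case (i) it also shows that $H^0(X,\cE)$ is built from good $G_D$-modules by extensions and at most one cokernel of an injection. So this module is good.

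Finally let $\Pi$ have type $A$ and let $a,b$ be arbitrary. Then $Y=Z$. Let $M'$ be the cotangent space of $Z$. The filtration of $N^*$ and the relative cotangent sequence of $\pi$ induce a filtration of $\cE$. By induction, its quotients have no higher direct images, and their direct images are the bundles associated with
$$
S^{a-a'}M\otimes S^{b-b'}M'\otimes H^0(X',\cE'),\qquad 0\leq a'\leq a,\quad 0\leq b'\leq b .
$$
These modules are good by (G3) and induction, and they satisfy $e\geq0$ by \eqref{weights}. Lemma \ref{homog} completes the proof.
\end{proof}

\begin{Proposition}\label{ambient}
Let $G$ be simple and $X\subset G/P_H$ a Schubert variety. Let $j=1$, or let $G=\SL_n$ and $j\geq1$. Let $\nu$ be a character of $P_H$ with $\langle\nu,\gamma^\vee\rangle\geq2j$ for $\gamma\in\Pi\setminus H$. Then
$$
H^1(G/P_H,\cI_X\otimes S^j\Omega^1_{G/P_H}\otimes\cL(\nu))=0 .
$$
\end{Proposition}
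\begin{proof}
The $P_H$-module defining $S^j\Omega^1_{G/P_H}\otimes\cL(\nu)$ is good for $G_H$ by (G2) and (G3). It satisfies $e\geq0$, unless $G$ has type $G_2$ and the short simple root $\alpha$ is not in $H$. Outside this case, Lemma \ref{homog}(ii) applies.

In the remaining case put $\omega=\omega_\alpha$. The variety $G/P_H$ maps onto the quadric $Z\subset\PP(V)$, where $V^*=\nabla(\omega)$. The relative cotangent bundle is zero if $H\neq\emptyset$. If $H=\emptyset$, it is $\cL(-\beta)$ with $\beta$ the long simple root, and $\nu-\beta$ is dominant. Moreover $\Omega^1_Z=\Omega^1_{\PP(V)}|_Z/\cL(-2\omega)$, and $\nu-2\omega$ is dominant. By Lemma \ref{homog}(ii), we may therefore replace $\Omega^1_{G/P_H}$ by the pull-back of $\Omega^1_{\PP(V)}$.

The Euler sequence identifies the resulting $H^1$ with the cokernel of
$$
V^*\otimes H^0(\cI_X\otimes\cL(\nu-\omega))\rightarrow H^0(\cI_X\otimes\cL(\nu)).
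$$
By Kempf and Ramanathan \cite{KR} (see also \cite[\S3.5]{BK}), both the ring $\bigoplus_\lambda H^0(G/P_H,\cL(\lambda))$ and the ideal of $X$ in it are generated in the degrees $\omega_\gamma$, $\gamma\notin H$. Each $\nu-\omega-\omega_\gamma$ is dominant, so the map is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restr}]
We may take $G$ simply connected. Sections of globally generated line bundles extend from a Schubert variety to $G/P$. So the K\"unneth formula reduces (i) to the case where $G$ is simple. Put $j=1$ in (i). In both parts, the twisting line bundle is $\cL(\nu)$ with $\nu$ as in Proposition \ref{ambient}.

By that proposition, every section of $S^j\Omega^1_{G/P}|_X\otimes\cL(\nu)$ extends to $G/P$. The kernel of $S^j\Omega^1_{G/P}|_X\rightarrow S^j\Omega^1_X$ has a filtration with quotients $S^aN^*\otimes S^{j-a}\Omega^1_X$ for $1\leq a\leq j$. By Proposition \ref{conormal}, its twist by $\cL(\nu)$ has vanishing $H^1$. Hence every section of $S^j\Omega^1_X\otimes\cL(\nu)$ lifts to $S^j\Omega^1_{G/P}|_X\otimes\cL(\nu)$, and then to $G/P$.
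\end{proof}

\end{document}
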